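# The global flows of the Benney type equations on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The commuting vector fields of Benney type are integrated on the circle, for self-adjoint Lax operators of any order and smooth data of any size. They generate global commuting flows at every real simple pole, and at every real positive double pole when the order is even. At each remaining kind of pole, the flows of degree at least two are ill-posed near operators with constant coefficients.

## 1 The decomposition of the Lax operators $\mathcal L$

Enriquez, Orlov and Rubtsov [EOR] attach commuting vector fields to the nonlocal terms of an operator $L+\sum\phi_i\partial^{-1}\psi_i$, and leave their integration open (see also [Kr]). Balan [B1, B2] defines such fields on the circle, by splitting operators according to their Floquet multipliers, and proves that they commute. These fields lose derivatives, so commutativity does not by itself produce any flow. We construct the flows in Theorem 3.1, and show in Theorem 4.1 that our hypothesis on the pole is sharp.

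Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, $D=-i\partial_x$, $H^l=H^l(\mathbb T)$, and $(\alpha\otimes\beta)h=\frac{\alpha}{2\pi}\int\beta h$. For $m\ge1$, let $\mathcal K^m$ be the space of trace class operators $H^{-m}\to H^m$:
$$F=\sum\alpha_i\otimes\beta_i,\qquad |F|_m=\inf\sum\|\alpha_i\|_{H^m}\|\beta_i\|_{H^m}.$$
Their intersection $\mathcal K^\infty$ is the space of smooth kernels. Put
$$\langle F\rangle^j_\kappa=\sum\alpha_i(D-\kappa)^{-j}\beta_i,\qquad \langle F\rangle_\kappa=\langle F\rangle_\kappa^1 .$$

We identify an expression $\mathcal B$ in $D$ with the family $\mathcal B(k)$ of operators on periodic functions obtained by replacing $D$ with $D+k$. Thus $\mathcal B(k+1)=e^{-ix}\mathcal B(k)e^{ix}$. The adjoint is $\mathcal B^*(k)=\mathcal B(\bar k)^*$. For $k-\kappa\notin\mathbb Z$, the operator $\langle F\rangle^j_\kappa(k)$ has norm at most $C|F|_m$ on $H^l$ for $|l|\le m$, and from $L^2$ to $H^1$.

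Let $\mathcal A$ be the space of finite sums
$$\mathcal B=\mathcal B_++\sum_a\mathcal B_a,\qquad \mathcal B_a=\sum_{j\ge1}\langle P_{a,j}\rangle_a^j ,$$
where $\mathcal B_+$ is a smooth differential operator, $P_{a,j}\in\mathcal K^\infty$, and the points $a$ are distinct modulo $\mathbb Z$. Up to the choice of period, $\mathcal B_a$ is the component of type $\lambda=e^{2\pi ia}$ in [B1].

**Proposition 1.1.** *The principal part of $\mathcal B(k)$ at $a$ is $\sum_j(k-a)^{-j}P_{a,j}$. In particular the decomposition is unique.*

*Proof.* The difference $(D+k-a)^{-j}-(k-a)^{-j}\,1\otimes1$ is holomorphic near $a$. ∎

Fix $n\ge1$, a finite set $\Lambda=\bar\Lambda$ of points distinct modulo $\mathbb Z$, and orders $r_a=r_{\bar a}$. The Lax operators are
$$\mathcal L=D^n+\sum_{j=0}^{n-2}u_jD^j+\sum_{a\in\Lambda}\sum_{j\le r_a}\langle P_{a,j}\rangle^j_a,\qquad \|\mathcal L\|_m=\sum\|u_j\|_{H^{m+j}}+\sum|P_{a,j}|_m .$$
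Those with $\|\mathcal L\|_m<\infty$ form a complex affine Banach space $\mathcal E^m$, stable under the adjoint. The intersection $\mathcal E^\infty$ carries the $C^\infty$ topology.

Choose $\theta\in\mathbb R$ and $\rho>0$ such that the closed discs of radius $2\rho$ about the points of $\Lambda+\mathbb Z$ are disjoint, and $\operatorname{dist}(\theta,\pm\Lambda+\mathbb Z)\ge4\rho$. Near a pole $a$ we write $z=k-a$, and $\Gamma$ is the circle $|z|=\rho$. For $F(k)$ holomorphic near $\Gamma$, set
$$\mathcal CF=\frac1{2\pi i}\oint_\Gamma\langle F(\kappa)\rangle_\kappa\,d\kappa .$$
Outside the circles $\Gamma+\mathbb Z$, the map $\mathcal C$ kills nonnegative powers of $z$ and sends $z^{-j}P$ to $\langle P\rangle_a^j$. By Proposition 1.1, the outer and inner values of $(\mathcal CF)(k)$ on $\Gamma$ differ by $F(k)$.

## 2 The products and the commutators

Let $\kappa-\mu\notin\mathbb Z$ and $w=(D+\mu-\kappa)^{-1}(\beta\gamma)$. Then $\beta\gamma=(D-\kappa)w-w(D-\mu)$ as operators, so
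$$\alpha(D-\kappa)^{-1}\beta\gamma(D-\mu)^{-1}\delta=\alpha w(D-\mu)^{-1}\delta-\alpha(D-\kappa)^{-1}w\delta .\tag{1}$$
For $\mathsf F=\langle F\rangle_\kappa$ and $\mathsf G=\langle G\rangle_\mu$, this reads
$$\mathsf F\mathsf G=\langle\mathsf F(\mu)G\rangle_\mu+\langle F\,\mathsf G(\kappa)\rangle_\kappa .\tag{2}$$
If $L$ is differential and $F=\alpha\otimes\beta$, division of $L\alpha$ and $\beta L$ by $D-\kappa$ gives differential operators $A_1,A_2$ with
$$L\mathsf F=A_1\beta+\langle L(\kappa)F\rangle_\kappa,\qquad \mathsf FL=\alpha A_2+\langle FL(\kappa)\rangle_\kappa .\tag{3}$$
Integrating (2) and (3) over disjoint circles shows that $\mathcal A$ is an algebra, as in [B2]. Expansion in powers of $D^{-1}$ is a homomorphism to formal symbols, since the same identities hold for them.

**Proposition 2.1.** *Let $\mathcal L\in\mathcal E^m$.*

*(a) For $F\in\mathcal K^{m+n}$ and $\kappa\notin\Lambda+\mathbb Z$, the operator*
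$$W=[\langle F\rangle_\kappa,\mathcal L]-\langle[F,\mathcal L(\kappa)]\rangle_\kappa$$
*is tangent to $\mathcal E^m$. Locally uniformly in $\kappa$, $\|W\|_m\le C|F|_{m+n}(1+\|\mathcal L\|_m)$.*

*(b) Let $F(k)\in\mathcal K^{m+n}$ be holomorphic near $\Gamma$. Suppose the Laurent series of $[F(k),\mathcal L(k)]$ has no power below $z^{-r_a}$. Then $[\mathcal CF,\mathcal L]$, taken outside $\Gamma+\mathbb Z$, is tangent to $\mathcal E^m$, with norm at most $C\sup_\Gamma|F|_{m+n}(1+\|\mathcal L\|_m)$.*

*Proof.* (a) By (2) and its derivatives in $\mu$, the nonlocal part of $W$ has, at each $b\in\Lambda$, the principal part of $[\langle F\rangle_\kappa(k),\mathcal L(k)]$. This has order at most $r_b$ and obeys the bound.

For the differential part take $F=\alpha\otimes\beta$ in (3). The terms in $D^{n-1}$ cancel. With $u_n=1$, the coefficient of $D^l$ is a sum of products of derivatives of $u_j,\alpha,\beta$ of total order at most $j-1-l$. These products are bounded in $H^{m+l}$.

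(b) Integrate (a) over $\Gamma$. The remaining term $\mathcal C[F,\mathcal L]$ is a sum of terms $\langle P_j\rangle^j_a$ with $j\le r_a$, and $|P_j|_m\le C\sup_\Gamma|[F,\mathcal L]|_m$. ∎

Write $\|F\|_{(l)}$ for the norm of the kernel of $F$ in $H^l(\mathbb T^2)$.

**Lemma 2.2.** *For $l\ge1$, locally uniformly in $k-\kappa\notin\mathbb Z$,*
$$\|[\langle F\rangle_\kappa(k),G]\|_{(l)}\le C\big(\|F\|_{(l)}\|G\|_{(0)}+\|F\|_{(0)}\|G\|_{(l)}\big).$$

*Proof.* The kernel of $\langle F\rangle_\kappa(k)G$ is a bounded multiple of
$$\int_{x-2\pi}^xe^{-i(k-\kappa)(x-x')}F(x,x')G(x',y)\,dx' .$$
Cauchy–Schwarz bounds this kernel, its derivative $\partial_y^l$, and the integral terms of its derivative $\partial_x^l$. The boundary terms have the form $F'(x,x)\,\partial_x^jG(x,y)$, where $F'$ is a derivative of $F$ of order at most $l-1-j$.

Both $\|g(x,x)\|_{L^2}^2$ and $\sup_x\|g(x,\cdot)\|_{L^2}^2$ are at most $C\|g\|_{(0)}\|g\|_{(1)}$. By interpolation, each boundary term therefore has norm at most
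$$C\big(\|F\|_{(l)}\|G\|_{(0)}\big)^{1-q}\big(\|F\|_{(0)}\|G\|_{(l)}\big)^{q},\qquad q=(j+\tfrac12)/l .$$
The other product is treated by transposition. ∎

## 3 The flows of the Lax operators $\mathcal L$

**Definition.** Let $a\in\Lambda$ and $f\in\mathbb R[z,E]$. Let $F^-$ be the principal part of $f(z,\mathcal L(k))$ at $a$. Set
$$X_{a,f}(\mathcal L)=i[\mathcal CF^-,\mathcal L].$$

The coefficients of $F^-$ are smooth kernels. Since $f(z,\mathcal L)$ commutes with $\mathcal L$, Proposition 2.1(b) shows that $X_{a,f}$ is a continuous vector field on $\mathcal E^\infty$. For $f=E^s$ it equals $i[(\mathcal L^s)_a,\mathcal L]$, which is the field of [B1] multiplied by $i$.

### 3.1 The phase space

Let $\mathcal L=\mathcal L^*$, and let $a$ be real with $r_a\le2$. Write
$$\mathcal L(k)=z^{-2}P_2+z^{-1}P_1+\sum_{l\ge0}z^lM_l .$$
Let $J$ be the orthogonal projection onto $\ker P_2$, and put $P^\circ=JP_1J$.

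**Definition.** Such a pole is *definite* if $P_2$ and $P^\circ$ have finite rank, and either $P_2=0$, or $n$ is even and $P_2\ge0$.

There is no sign condition on $P_1$. Fix $\Lambda_0\subset\Lambda\cap\mathbb R$. The phase space $\mathcal P$ consists of the self-adjoint $\mathcal L\in\mathcal E^\infty$ for which each $a\in\Lambda_0$ is definite, with prescribed ranks of $P_2$ and $P^\circ$. The poles outside $\Lambda_0$ are arbitrary. A *solution* of a vector field means a $C^1$ integral curve of self-adjoint operators in $\mathcal E^\infty$.

**Theorem 3.1.** *Let $n\ge1$ and $X=\sum_{a\in\Lambda_0}X_{a,f_a}$, with any real polynomials $f_a$.*

1. *Through each $\mathcal L\in\mathcal P$ there is a solution $\Phi_X^t\mathcal L$ of $X$, defined for all $t\in\mathbb R$ and lying in $\mathcal P$. It is unique on every time interval.*
2. *The map $(t,\mathcal L)\mapsto\Phi^t_X\mathcal L$ is continuous, and the flows of any two such fields commute.*
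3. *The flows preserve the spectrum of every $\mathcal L(k)$, and the property that all the kernels $P_{b,j}$ have finite rank.*

The earlier results on the Cauchy problem that we know concern local flows with $n\le3$. For $n=1$, global flows of the scalar NLS hierarchy are constructed in [KWXZ]. For $n=2$, the periodic long wave–short wave system is studied in [ACH]. For $n=3$, global periodic solutions of the Drinfeld–Sokolov–Wilson system are obtained in [CHOS]. We know of no earlier global theorem for the nonlocal fields of [B1], or for arbitrary $n$.

We approximate $X$ by commuting fields that lose no derivatives. This is the method of Killip and Vişan [KV], in which conserved quantities supply the a priori bounds. Here, for $n\ge3$, spectral invariants do not bound $\mathcal L$ (Remark 4.2). Propositions 3.4 and 3.6 take the place of such bounds.

### 3.2 The commutativity of the truncated fields

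Let $a\in\Lambda_0$. The truncation levels are $R=\sigma^n$, with $\sigma\in\theta+\mathbb N$ large.

**Lemma 3.2.** *There is $c_0>0$ with the following property. Let $|z|\le2\rho$, $|E|=R$ and $A=(D+k)^n+V$, with $\|V\|_{H^{n-1}\to H^1}\le c_0\sigma$. Then $E-A:H^n\to L^2$ is invertible. If also $\|V\|_{H^{l+n-1}\to H^l}\le\sigma$ for $0\le l\le m$, then*
$$\|(E-A)^{-1}\|_{H^m\to H^{m+n}}\le C_mR^{m+1}.$$

*Proof.* For $j\in\mathbb Z$ we have $\big||j+k|-\sigma\big|\ge2\rho$. Hence
$$|(j+k)^n-E|\ge2\rho\max(|j+k|,\sigma)^{n-1}.$$
The free resolvent is therefore $O(1)$ from $L^2$ to $H^{n-1}$, and $O(1/\sigma)$ from $H^1$ to $H^{n-1}$. A Neumann series solves $(E-A)h=g$ uniquely, with $\|h\|_{H^{n-1}}\le C\|g\|_{L^2}$. Now iterate $\|h\|_{H^{l+n}}\le C(\|g\|_{H^l}+R\|h\|_{H^{l+n-1}})$. ∎

Let $\mathbb A$ be the annulus $\rho/2\le|z|\le2\rho$. Let $\mathcal O_R\subset\mathcal E^m$ be the open set where $E-\mathcal L(k):H^n\to L^2$ is invertible for all $|E|=R$ and $k\in\mathbb A$. By Lemma 3.2, it contains any given ball once $R$ is large. On $\mathcal O_R$ define
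$$F_R(k)=\frac1{2\pi i}\oint_{|E|=R}f(z,E)\,(E-\mathcal L(k))^{-1}dE .\tag{4}$$
Let $\Pi(k)$ be the Riesz projection obtained for $f=1$.

The resolvent and its adjoint map $H^l$ to $H^{l+n}$ for $0\le l\le m$. In particular $\Pi$ is Hilbert–Schmidt. Since $F_R=\Pi^jF_R\Pi^j$ for all $j$, both $F_R$ and $\Pi$ are holomorphic in $(k,\mathcal L)$ with values in $\mathcal K^{m+n}$. They commute with $\mathcal L(k)$. By Proposition 2.1(a),
$$Z_\kappa(\mathcal L)=i[\langle F_R(\kappa)\rangle_\kappa,\mathcal L],\qquad X_R=\frac1{2\pi i}\oint_\Gamma Z_\kappa\,d\kappa$$
are holomorphic vector fields on $\mathcal O_R$. The $Z_\kappa$ are periodic versions of the squared eigenfunction symmetries [O].

With $B=\mathcal CF_R$, we have on both sides of $\Gamma$
$$X_R(\mathcal L)(k)=i[B(k),\mathcal L(k)].\tag{5}$$
If $\mathcal L=\mathcal L^*$ then $B=B^*$, so $X_R$ is tangent to the self-adjoint operators.

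**Proposition 3.3.** *The truncated fields attached to any two triples $(a,f,R)$ commute on their common domain.*

*Proof.* If the poles coincide, take the two circles of integration with different radii. It then suffices to treat $Z=i[\mathsf F,\mathcal L]$ and $Z'=i[\mathsf G,\mathcal L]$, where $\mathsf F=\langle F\rangle_\kappa$, $\mathsf G=\langle G\rangle_\mu$ and $\kappa-\mu\notin\mathbb Z$. Here $F$ and $G$ are functions of $\mathcal L(\kappa)$ and $\mathcal L(\mu)$ of the form (4).

Differentiating (4) gives $ZG=i[\mathsf F(\mu),G]$ and $Z'F=i[\mathsf G(\kappa),F]$. By (2),
$$Z\mathsf G-Z'\mathsf F=i[\mathsf F,\mathsf G].$$
The Jacobi identity now gives $[Z,Z']\mathcal L=0$. ∎

### 3.3 The completeness of the truncated fields

**Proposition 3.4.** *For every $m\ge1$, the flow $\Phi_R^t$ of $X_R$ is defined for all real $t$ on the self-adjoint part of $\mathcal O_R\subset\mathcal E^m$. It preserves the spectrum of each $\mathcal L(k)$.*

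For matrix loops, unitarity on the real axis is known to make the Birkhoff factorization global [Br]. We use the same reality condition, through a maximum principle.

*Proof.* Consider an integral curve on $[0,T)$ with $T<\infty$. Negative times are treated in the same way. Write $F=F_R$.

The outer branch $B_{\rm out}$ of $B$ continues to the exterior of the discs of radius $\rho/2$ about $a+\mathbb Z$. The inner branch $B_{\rm in}$ continues to $|z|<2\rho$. On the overlap, $B_{\rm out}-B_{\rm in}=F$. Solve
$$\dot U=iB_{\rm out}U,\qquad\dot V=iB_{\rm in}V,\qquad U(0)=V(0)=1 .$$
These operators are invertible on $L^2$ and $H^n$, holomorphic in $k$, and satisfy $U(k)^{-1}=U(\bar k)^*$ and $V(k)^{-1}=V(\bar k)^*$. By (5), each conjugates $\mathcal L(0,k)$ to $\mathcal L(t,k)$, so the spectrum is preserved. In particular $F(t)=UF(0)U^{-1}$. Differentiating in $t$ then shows that on the overlap
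$$V=Ue^{-itF(0)} .$$

The functions $u=\log\|U\|_{L^2\to L^2}$ and $v=\log\|V\|_{L^2\to L^2}$ are subharmonic in $k$ and vanish for real $k$. On the overlap, $|u-v|\le Ct$. Put
$$\mu_1=\max_{|z|=\rho}u,\qquad \mu_2=\max_{|z|=3\rho/2}v .$$
For fixed $t$, the function $u$ is 1-periodic and bounded outside the circles $\Gamma+\mathbb Z$. By the Phragmén–Lindelöf principle, $u\le\mu_1$ there. Hence $\mu_2\le\mu_1+Ct$.

On each half of the disc $|z|\le3\rho/2$, the function $v$ is at most $\mu_2$ times the harmonic measure of the semicircle. On $|z|=\rho$ this measure is at most some $\vartheta<1$. Hence $\mu_1\le\vartheta\mu_2+Ct$, and
$$\mu_1,\ \mu_2\le\frac{2Ct}{1-\vartheta}.$$

Thus $U^{\pm1}$ stays bounded on the outer circle of $\mathbb A$, and $V^{\pm1}$ on the inner circle. So the Hilbert–Schmidt norms $\|F\|_{(0)}$ and $\|\Pi\|_{(0)}$ stay bounded on $\partial\mathbb A$, and hence on $\mathbb A$.

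On $\partial\mathbb A$ we have $\dot F=i[B,F]$ and $\dot\Pi=i[B,\Pi]$. Let $y(t)=\sup_{\mathbb A}(\|F\|_{(m+n)}+\|\Pi\|_{(m+n)})$. Lemma 2.2 and the maximum principle give $y(t)\le y(0)+C\int_0^ty$. Therefore $y$ is bounded, and so is
$$|F|_{m+n}=|\Pi F|_{m+n}\le C\|\Pi\|_{(m+n)}\|F\|_{(m+n)} .$$

Proposition 2.1 gives $\|\dot{\mathcal L}\|_m\le C(1+\|\mathcal L\|_m)$, so $\mathcal L(t)$ converges in $\mathcal E^m$ as $t\to T$. For $|E|=R$ and $k\in\mathbb A$, the resolvents stay bounded on $L^2$ by the same conjugations, and hence from $L^2$ to $H^n$. The limit therefore lies in $\mathcal O_R$, and the curve continues. ∎

These flows preserve smoothness, since the result holds for every $m$. They also preserve one another's domains, so they commute by Proposition 3.3.

### 3.4 The integrals of motion

Let $a$ be definite. Consider three mutually orthogonal finite-dimensional spaces: the range of $P_2$, for which we put $r=2$, and the positive and negative spectral subspaces of $P^\circ$, for which we put $r=1$. For each nonzero one, choose an isometry $\chi_0:\mathbb C^d\to L^2$ onto it, and put $e_0=\chi_0^*P_r\chi_0$.

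We seek formal series $\chi=\sum z^j\chi_j$ and $e=\sum z^je_j$ with
$$\mathcal L\chi=z^{-r}\chi e,\qquad \chi_0^*\chi_j=0\quad(j\ge1).$$
With negative indices giving zero, this means that for $j\ge-2$,
$$P_2\chi_{j+2}+P_1\chi_{j+1}+\sum_{l=0}^jM_l\chi_{j-l}=\sum_{l=0}^{j+r}\chi_le_{j+r-l}.\tag{$6_j$}$$
Put $\eta_N=J\chi_N$. Given the terms of index below $N\ge1$, those of index $N$ are found as follows.

- If $r=2$, then $\chi_N=\eta_N$. Applying $\chi_0^*$ and $J$ to $(6_{N-2})$ gives $e_N$ and $\eta_Ne_0$.
- If $r=1$, applying $1-J$ to $(6_{N-2})$ gives $(1-J)\chi_N$. Applying $\chi_0^*$ to $(6_{N-1})$ gives $e_N$. The rest of the $J$-component of $(6_{N-1})$ gives $\eta_Ne_0-P^\circ\eta_N$. This determines $\eta_N$, because $e_0$ is definite and $P^\circ$ is semidefinite of the opposite sign on the orthogonal complement of the range of $\chi_0$.

The coefficients are smooth in $x$. The series $\operatorname{tr}e$ does not depend on the choice of $\chi_0$. Let $I(\mathcal L)$ be the list of the spectra of the matrices $e_0$ and of all the numbers $\operatorname{tr}e_j$, for the three spaces and all $a\in\Lambda_0$. Since the ranks are fixed, each entry is continuous on $\mathcal P$.

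**Lemma 3.5.** *A solution of any real linear combination of the full or truncated fields attached to $\Lambda_0$ that starts in $\mathcal P$ stays in $\mathcal P$, and $I$ is constant along it.*

*Proof.* Near $a$ we have $\dot{\mathcal L}=i[A,\mathcal L]$, where $A=\sum_{l\ge0}z^lA_l$ and the $A_l$ are symmetric operators on $C^\infty$. For a truncated field this is (5). For $X_{a,f}$, take $A=\mathcal CF^--f(z,\mathcal L)$. The generators attached to other poles are already regular at $a$.

Thus $\dot P_2=i[A_0,P_2]$. All the traces $\operatorname{tr}P_2^j$ are constant, and so is the nonzero spectrum of $P_2$ with its multiplicities. Then $J$ is a fixed polynomial in $P_2$, so $\dot J=i[A_0,J]$. Since $J[A_1,P_2]J=0$, we get $\dot P^\circ=i[A_0,P^\circ]$. The nonzero spectrum of $P^\circ$ is therefore constant too.

Choose $\chi_0$ locally $C^1$ in $t$. Put $\chi^\dagger=(\chi^*\chi)^{-1}\chi^*$, where the adjoint acts on coefficients. Then $\chi^\dagger\mathcal L=z^{-r}e\chi^\dagger$. Differentiating the equation for $\chi$ gives $\dot e=[e,\chi^\dagger\dot\chi-i\chi^\dagger A\chi]$, which has trace zero. ∎

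For $K\subset\mathcal P$ compact, $m\ge n$ and $b>0$, put
$$\mathcal S=\mathcal S(K,m,b)=\{\mathcal L\in\mathcal P:\ I(\mathcal L)\in I(K),\ \|\mathcal L\|_m\le b\}.$$
The recursion expresses $\chi_j$ through more and more derivatives of $\mathcal L$. The next result shows that no derivative is lost on $\mathcal S$.

**Proposition 3.6.** *On $\mathcal S$, each $e_j$ is bounded, and each $\chi_j$ is bounded in $H^{m+n}$.*

*Proof.* We first derive a matrix form of the variational identity of Hylleraas [H]. Fix $N\ge1$ and put
$$T=z^r\mathcal L,\qquad \xi=\sum_{j<N}z^j\chi_j+z^N(1-J)\chi_N,\qquad\eta=\chi-\xi=z^N\eta_N+\cdots .$$
Note that $P_2\eta_N=0$ and $\chi_0^*\eta_N=0$. Consequently $Y=T\xi-\xi e=\eta e-T\eta$ is $O(z^N)$, and $S=\chi^*\xi$ equals $\xi^*\xi+O(z^{N+1})$.

From $\chi^*T=e^*\chi^*$ we obtain $\chi^*Y=e^*S-Se$ and $e^*\chi^*\chi=\chi^*\chi e$. Hence $\operatorname{tr}S^{-1}\chi^*Y=\operatorname{tr}e^*-\operatorname{tr}e=0$. It follows that
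$$\operatorname{tr}(\xi^*\xi)^{-1}\xi^*Y=-\operatorname{tr}S^{-1}\eta^*Y+O(z^{2N+1}).$$
Let $\beta_N$ be the coefficient of $z^{2N}$ in $\operatorname{tr}(\xi^*\xi)^{-1}\xi^*T\xi$. Comparing coefficients of $z^{2N}$ gives
$$\operatorname{tr}e_{2N}=\beta_N+\operatorname{tr}\eta_N^*(\eta_Ne_0-P_r\eta_N).\tag{7}$$
On $\mathcal S$, the left side and the matrices $e_0^{\pm1}$ are bounded. The last term has the sign of $e_0$, and modulus at least $c\|\eta_N\|^2_{L^2}$.

The $M_l$ are symmetric. The operators $M_0-D^n$ and $M_l$, $l\ge1$, are bounded from $H^{j+n-1}$ to $H^j$ for $0\le j\le m$, uniformly on $\mathcal S$. The formulas $\chi_0=P_2\chi_0e_0^{-1}$ for $r=2$ and $\chi_0=P^\circ\chi_0e_0^{-1}$ for $r=1$ bound $1-J$ in $\mathcal K^m$ and each $\chi_0$ in $H^m$. Since $m\ge n$, the operators $\chi_0^*M_l$ and $(1-J)M_l$ are bounded on $L^2$.

Suppose that $e_j$ and $\|\chi_j\|_{L^2}$ are bounded for $j<N$. The recursion then bounds $e_N$ and $\|(1-J)\chi_N\|_{H^n}$. It remains to bound $\eta_N$.

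*Case $r=1$.* Apply $J$ to $(6_j)$ for $j=0,\dots,N-1$ in turn. Together with the bound on $(1-J)M_0$, this controls $M_0\chi_j$ and gives $\|\chi_j\|_{H^n}\le C(1+\|\eta_N\|_{L^2})$. Each term of $\beta_N$ contains at most one operator $M_l$, so $|\beta_N|\le C(1+\|\eta_N\|_{L^2})$. By (7), $\eta_N$ is bounded in $L^2$.

*Case $r=2$.* Add to the induction hypothesis that $\|\chi_j\|_{H^{n/2}}$ is bounded for $j\le N-2$. Counting powers of $z$ gives
$$\beta_N=\operatorname{tr}\chi_{N-1}^*M_0\chi_{N-1}+O(1+\|\chi_{N-1}\|_{H^{n/2}}).$$
Since $n$ is even, the first term is at least $c\|\chi_{N-1}\|_{H^{n/2}}^2-C$. Since $e_0>0$, identity (7) bounds both $\|\eta_N\|_{L^2}$ and $\|\chi_{N-1}\|_{H^{n/2}}$.

Thus every $e_j$ is bounded, and every $\chi_j$ is bounded in $L^2$. Finally, suppose every $\chi_j$ is bounded in $H^l$, with $l\le m$. Solving $(6_j)$ for $M_0\chi_j$ and inducting on $j$ bounds every $\chi_j$ in $H^{l+n}$. Iterating this reaches $H^{m+n}$. ∎

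### 3.5 The removal of the truncation

**Proposition 3.7.** *For $R$ large, $\mathcal S\subset\mathcal O_R$, and $\|X_R-X_{a,f}\|_m\le C/R$ on $\mathcal S$.*

*Proof.* The inclusion follows from Lemma 3.2. Let $s=\deg_Ef$ and $N=4n(s+2m+4)$. All constants below are uniform on $\mathcal S$.

Cut the three series $\chi$ after degree $N+1$ and place them side by side, to form a polynomial $\xi(z)$. Cut the series $e$ in the same way, and let $\mathsf E$ be the block diagonal matrix with blocks $z^{-r}e$. Then $\mathcal L\xi-\xi\mathsf E$ is holomorphic for $|z|\le\rho$ and vanishes to order $N$ at $0$. By Proposition 3.6 and the Schwarz lemma, its $H^m$ norm is at most $C|z|^N$.

Since $\xi(0)$ is an isometry, the projection $Q=\xi(\xi^*\xi)^{-1}\xi^*$ is holomorphic and bounded in $\mathcal K^{m+n}$ on a fixed disc $|z|\le\delta_0$. Put
$$\mathcal L'=(1-Q)\mathcal L(1-Q),\qquad\tilde{\mathcal L}=\mathcal L'+Q\mathcal LQ .$$
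The difference $\mathcal L-\tilde{\mathcal L}$ is the sum of $(1-Q)(\mathcal L\xi-\xi\mathsf E)(\xi^*\xi)^{-1}\xi^*$ and its adjoint. Therefore
$$|\mathcal L(k)-\tilde{\mathcal L}(k)|_m\le C|z|^N .\tag{8}$$

The operator $1-Q(0)$ is the orthogonal projection onto $\ker P_2\cap\ker P^\circ$. Hence $(1-Q)P_2(1-Q)=O(z^2)$ and $(1-Q)P_1(1-Q)=O(z)$. So $\mathcal L'$ is holomorphic for $|z|\le\delta_0$. By the maximum principle, $\mathcal L'-(D+k)^n$ is bounded there from $H^{n-1}$ to $H^1$. For $R$ large, Lemma 3.2 shows that (4), applied to $\mathcal L'$, gives a function $F'$ holomorphic in this disc.

Let $\delta=\sigma^{-1/4}$. For $|z|\ge\delta$ the principal part of $\mathcal L$ is $O(\sigma^{1/2})$. So Lemma 3.2 applies to $\mathcal L$ on $\delta\le|z|\le2\rho$, and $F_R$ is holomorphic there. It also applies to $\tilde{\mathcal L}$ and its adjoint on $|z|=\delta$. On that circle $\|Q\mathcal LQ\|\le C\sigma^{1/2}<R$, so (4) applied to $\tilde{\mathcal L}$ gives
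$$\tilde F=(1-Q)F'+Q\,f(z,Q\mathcal LQ).$$
This function is meromorphic in the disc, with the principal part of $f(z,\tilde{\mathcal L})$. By (8) and $N\ge2s$, that principal part is $F^-$.

The resolvent identity, Lemma 3.2 and (8) give, on $|z|=\delta$,
$$|F_R-\tilde F|_{m+n}\le CR^{s+1}R^{2m+2}\delta^N=C/R .$$
Let $F_R^-$ be the sum of the negative powers in the Laurent series of $F_R$. Cauchy's formula on $|z|=\delta$ yields $\sup_\Gamma|F_R^--F^-|_{m+n}\le C/R$. Both $F_R$ and $f(z,\mathcal L)$ commute with $\mathcal L$, so Proposition 2.1(b) applies to $F_R^--F^-$ and gives the result. ∎

*Proof of Theorem 3.1.* Now let $X_R$ be the sum of the truncations of the fields $X_{a,f_a}$, and $\mathcal O_R$ the intersection of their domains. Its flow $\Phi_R^t$ is global by Propositions 3.3 and 3.4. Put $X_\infty=X$.

Fix $T>0$, $m\ge n$ and a compact set $K\subset\mathcal P$. Let $b=\max_K\|\cdot\|_m$ and $\mathcal S=\mathcal S(K,m,b+2)$. Lemma 3.5, Proposition 3.7 and a continuity argument give a level $R_0$ with the following property.

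(★) If $R_0\le R\le R'\le\infty$ and $R$ is finite, a solution of $X_{R'}-X_R$ that starts in $\mathcal S$ with norm at most $b+1$ stays in $\mathcal S$ for $|t|\le T$. It moves by at most $2CT/R<1$ in $\mathcal E^m$.

We also take $R_0$ so large that the closed ball of radius $b+2$ lies in $\mathcal O_R$ for $R\ge R_0$.

*Existence.* For finite $R'$, the flow of $X_{R'}-X_R$ is $\Psi^t_{R,R'}=\Phi_R^{-t}\Phi_{R'}^t$. By commutativity,
$$\Psi^t_{R_0,R'}=\Psi^t_{R,R'}\Psi^t_{R_0,R},\qquad \Phi_R^t=\Phi_{R_0}^t\Psi^t_{R_0,R}.$$
By (★) and the first identity, $\Psi^t_{R_0,R}$ converges in $\mathcal E^m$ as $R\to\infty$, uniformly on $[-T,T]\times K$, with limit in $\mathcal O_{R_0}$. The flow $\Phi_{R_0}$ is global and continuous on the self-adjoint part of $\mathcal O_{R_0}\subset\mathcal E^m$. By the second identity, $\Phi_R^t$ also converges uniformly.

Since $m$, $T$ and $K$ are arbitrary, the limit $\Phi^t$ is a continuous map $\mathbb R\times\mathcal P\to\mathcal E^\infty$. The approximating orbits are bounded in each $\mathcal E^m$, so Proposition 3.7 lets us pass to the limit in
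$$\Phi_R^t\mathcal L=\mathcal L+\int_0^tX_R(\Phi_R^{t'}\mathcal L)\,dt' .$$
Thus $\Phi^t\mathcal L$ is a solution. It lies in $\mathcal P$ by Lemma 3.5.

*Uniqueness.* Let $R'\to\infty$ in $\Phi_R^t\Phi_{R'}^{t'}=\Phi_{R'}^{t'}\Phi_R^t$, and differentiate at $t'=0$. This shows that $\Phi_R^t$ preserves the field $X$ on $\mathcal P\cap\mathcal O_R$.

Let $\mathcal L(t)$ be any solution on a compact interval containing $0$, with $\mathcal L(0)\in\mathcal P$, and take its image as $K$. Then $\mathcal L_R(t)=\Phi_R^{-t}\mathcal L(t)$ is a solution of $X-X_R$. By (★), $\mathcal L_R(t)\to\mathcal L(0)$ in $\mathcal E^\infty$. This sequence and its limit form a compact subset of $\mathcal P$, on which $\Phi_R^t\to\Phi^t$ uniformly. Hence
$$\mathcal L(t)=\Phi_R^t\mathcal L_R(t)\longrightarrow\Phi^t\mathcal L(0).$$

*Commutativity.* The truncated flows of two fields commute. Uniform convergence on compact sets carries this relation to the limit.

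*Invariance.* For $k\notin\Lambda+\mathbb Z$, the generator of $X$ is bounded on every $H^l$, so $\mathcal L(t,k)$ is conjugate to $\mathcal L(0,k)$. Near a pole outside $\Lambda_0$ the conjugation is holomorphic in $k$, so a principal part of finite rank keeps finite rank. At a pole in $\Lambda_0$, the ranks of $P_2$ and $P^\circ$ are finite, hence so is that of $P_1$. ∎

### 3.6 The local flows

If $\Lambda_0=\Lambda$, then $i[(\mathcal L^s)_+,\mathcal L]=-\sum_aX_{a,E^s}$. So Theorem 3.1 covers the flows of order $ns$ of the vector constrained KP hierarchy.

**Corollary 3.8.** *Let $n,s\ge1$ and $\mathcal L=L+\sum_{j=1}^d\epsilon_j\phi_jD^{-1}\bar\phi_j$, where $L=D^n+u_{n-2}D^{n-2}+\dots+u_0$ is symmetric and $\epsilon_j=\pm1$. For smooth periodic data with linearly independent $\phi_j$, the system*
$$\dot L=i[(\mathcal L^s)_+,\mathcal L]_+,\qquad\dot\phi_j=i(\mathcal L^s)_+\phi_j$$
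*has a unique global smooth solution, which depends continuously on the data.*

*Proof.* Put $A=(\mathcal L^s)_+$ and $P=\sum\epsilon_j\phi_j\otimes\bar\phi_j$. By (3), the Lax equation consists of the equation for $L$ and $\dot P=i[A,P]$. Theorem 3.1 therefore determines $L(t)$, $P(t)$ and $A(t)$. Since $A$ is symmetric, the $\phi_j(t)$ are unique.

For existence, let $Q(t)$ be the orthogonal projection onto the range of $P(t)$, so that $\dot Q=i[A,Q]$. Solve the linear equation $\dot\phi_j=iAQ\phi_j$, whose coefficient is a smooth kernel. Then $\psi=(1-Q)\phi_j$ satisfies $\dot\psi=iQA\psi$ and $\psi(0)=0$, so it vanishes. Hence $\dot\phi_j=iA\phi_j$. Finally, $P$ and $\sum\epsilon_j\phi_j\otimes\bar\phi_j$ both solve the bounded linear equation $\dot G=iAQG-iGQA$, so they coincide. ∎

For example, $L=D^3+uD+Du+v$ with $s=d=1$ gives a form of Mel'nikov's system,
$$\phi_t=-\phi_{xxx}+2u\phi_x+u_x\phi+iv\phi,\qquad u_t=\tfrac32\epsilon(|\phi|^2)_x,\qquad v_t=3\epsilon(\operatorname{Im}\bar\phi\phi_x)_x .$$
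Its reduction with $\phi$ real and $v=0$ is the Drinfeld–Sokolov–Wilson system.

## 4 The other poles

Let $\ell(p)=p^n+O(p^{n-2})$ be a real rational function with poles in $\Lambda$, and suppose $\ell(p)\sim c(p-a)^{-r}$ at $a$, with $c\neq0$ and $r=r_a$. The operator $\mathcal L_0=\ell(D)$ is stationary for all our fields. Its pole $a$ fails to be definite in exactly these cases:

- $a$ is not real;
- $r\ge3$;
- $r=2$, and $n$ is odd or $c<0$.

Put $X=X_{a,E^s}$ if $a$ is real, and $X=X_{a,E^s}+X_{\bar a,E^s}$ otherwise.

**Theorem 4.1.** *Suppose $a$ is not definite for $\mathcal L_0$, and $s\ge2$. Then there are global solutions $\mathcal L_\nu(t)$ of $X$ and times $t_\nu\to0$ such that*
$$\mathcal L_\nu(0)\to\mathcal L_0\ \text{ in }\mathcal E^\infty,\qquad\|\mathcal L_\nu(t_\nu)\|_n\to\infty .$$
*Near each pole, $\mathcal L_\nu(t)$ is holomorphically conjugate to $\mathcal L_0$.*

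*Proof.* Let $\nu$ be a large integer of fixed sign $\pm$, and let $y^r=(\pm1)^nc$. By Hurwitz's theorem, the equation $\ell(p)=\ell(p+\nu)$ has a root $p=a+|\nu|^{-n/r}(y+o(1))$. If $a$ is real, the hypothesis lets us choose the sign and $y$ with $y\notin\mathbb R$. In all cases $\tau=\operatorname{Im}p$ satisfies $C^{-1}|\nu|^{-n/2}\le|\tau|\le C$.

Let $b$ be the sum of the principal parts of $\ell^s$ at the points of $\{a,\bar a\}$. Then $b(p)=\ell(p+\nu)^s+O(1)$ and $b(p+\nu)=o(1)$. Since $\ell$ is real,
$$\gamma:=\operatorname{Im}\big(b(p)-b(p+\nu)\big)=ns\,\nu^{ns-1}\tau\,(1+o(1))+O(1).$$
In particular $|\gamma|\ge C^{-1}|\nu|^{1/2}$.

We apply a binary Darboux transformation [MS]. Put
$$h=e^{itb(p)}(1+\zeta e^{i\nu x}),\qquad\zeta=\zeta_0\,e^{it(b(p+\nu)-b(p))}.$$
Then $\mathcal L_0(p)h=\ell(p)h$, $\dot h=ib(D+p)h$, and $|\zeta|=|\zeta_0|e^{\gamma t}$. The function $w=(D+p-\bar p)^{-1}|h|^2$ is a nonzero imaginary multiple of
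$$\omega=1+\beta\cos(\nu x+\vartheta),\qquad\beta=\frac{4|\zeta||\tau|}{(1+|\zeta|^2)\sqrt{\nu^2+4\tau^2}}<1,$$
for some phase $\vartheta$. Set
$$U=1-\frac hw(D-\bar p)^{-1}\bar h,\qquad U^*=1+h(D-p)^{-1}\frac{\bar h}w .$$
By (1), $UU^*=1$. Since $U(k)-1$ is compact, $U^*=U^{-1}$. Also $U(p)h=0$. Define the self-adjoint operators
$$\mathcal L_\nu=U\mathcal L_0U^*,\qquad B=U\,b(D)\,U^*+iU\dot U^* .$$
They satisfy $\dot{\mathcal L}_\nu=i[B,\mathcal L_\nu]$. Their residues at $k=p$ vanish, by $U(p)h=0$ and the two equations for $h$. By self-adjointness their residues at $\bar p$ vanish too.

The operator $B$ has no differential part. Its only poles are $a$ and $\bar a$, where it has the principal parts of $U\mathcal L_0^sU^*=\mathcal L_\nu^s$. Expansion in $D^{-1}$ gives
$$\mathcal L_\nu-\mathcal L_0=-n(\log\omega)_{xx}\,D^{n-2}+\cdots .\tag{9}$$
So $\mathcal L_\nu\in\mathcal E^\infty$, and it is a solution of $X$ by Proposition 1.1.

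The operator $\mathcal L_\nu$ depends on $t$ only through $\zeta$, and equals $\mathcal L_0$ when $\zeta=0$. For $|\zeta|\le1$, the coefficients of $U$, their derivatives in $x$ and $\zeta$, and $1/\operatorname{dist}(p,\Lambda+\mathbb Z)$ are bounded by powers of $|\nu|$. Hence $\|\mathcal L_\nu-\mathcal L_0\|_m\le|\nu|^{C_m}|\zeta|$ for every $m$.

Take $\zeta_0=e^{-|\gamma|^{1/2}}$ and $t_\nu=|\gamma|^{1/2}/\gamma$. Then $\mathcal L_\nu(0)\to\mathcal L_0$. At $t_\nu$ we have $|\zeta|=1$ and $\beta\sim2|\tau/\nu|$. The coefficient in (9) then has $H^n$ norm at least $C^{-1}|\nu|^{n+1}|\tau|$, which tends to infinity. This norm is at most $C\|\mathcal L_\nu-\mathcal L_0\|_n$. For $n=1$, this holds because the coefficient of $D^{-1}$ is the sum of the diagonals of the residue kernels. ∎

**Remark 4.2.** Let $n\ge3$, let $\ell$ have any poles, and let $q$ be a non-real $n$-th root of unity. The equation $\ell(p)=\ell(p+\nu)$ also has a root $p\sim\nu/(q-1)$. The same construction with $|\zeta|=1$ gives operators $\mathcal L_\nu(k)$ unitarily equivalent to $\mathcal L_0(k)$ for all real $k$. Now $\beta$ has a limit in $(0,1)$, so (9) shows that $u_{n-2}$ is unbounded in $L^2$. Thus for $n\ge3$ no spectral invariant bounds the coefficients of $\mathcal L$, although the flows of Theorem 3.1 are global.
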